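# Recursively corrected stroboscopic nonlinearity for quantum optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear phase gates are the non-Gaussian element of continuous-variable quantum processing. Rakhubovsky and Filip proposed to obtain them by switching a nonlinear potential on and off in step with a mechanical oscillation. A potential of limited strength needs pulses of finite duration, and their cubic gate then takes of order $\varepsilon^{-1/2}$ periods to reach an error $\varepsilon$. We show that the same single control can correct its own errors. For every polynomial potential and every amplitude limit, a train of rectangular pulses reaches error $\varepsilon$ in $\exp[O((\ln\ln\varepsilon^{-1})^2)]$ periods, which is less than any power of $1/\varepsilon$. No squeezing, ancilla, measurement or reshaping of the potential is used. Under heating at rate $\Gamma$ the error is $\Gamma^{1-o(1)}$, and no waveform has a better exponent. A cubic potential alone gives every polynomial phase gate with this scaling. The results are analytical and concern the untruncated oscillator.

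## 1 Introduction

Universal processing with continuous variables needs a Hamiltonian of degree at least three [1,2]. The standard example is the phase gate $e^{-if(x)}$ with cubic $f$. Levitated particles are natural candidates for it, because they can be cooled to the ground state [3] and exposed to engineered cubic potentials [4]. The difficulty is that the particle keeps moving while the potential acts.

Rakhubovsky and Filip [5] met this difficulty by applying the potential in short pulses, always at the same phase of the oscillation. Their simulations show nonlinear squeezing and negative Wigner functions. The protocol is exact for instantaneous pulses. At a fixed peak amplitude, however, its error falls only as the inverse square of its duration, while heating accumulates.

Later proposals mostly add control resources. Squeezing or expanding the wave packet enhances a weak nonlinearity [6,7]. Numerical optimal control modulates the position, depth or slope of the potential [8,9]. Potentials programmable in both space and time give arbitrary Floquet Hamiltonians, with errors removed order by order [10,11]. An ancillary qubit allows phase gates to be compiled by quantum signal processing [12].

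General control theory does not settle the cost in the original setting either. Concatenated gates [13], finite-width pulse sequences [14] and Floquet simulation [15] are formulated for bounded Hamiltonians. Averaging applies in infinite dimensions, but with power-law error estimates [16]. Bosonic Solovay–Kitaev theorems [17,18] assume ideal elementary gates. To our knowledge, no bound better than a power of $1/\varepsilon$ was known for the control system of Ref. [5].

Here we prove such a bound. The error of a finite pulse is undone by polynomially many much weaker kicks. These are themselves realized by finite pulses and corrected in turn. The method is indebted to Solovay–Kitaev recursion [19], to concatenated pulse correction [13,20] and to commutator decompositions of nonlinear gates [1,21]. Two properties of the oscillator make it efficient. Commutators with a potential terminate on polynomials, and the number of independent error terms grows only polynomially with their order.

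## 2 Results

### 2.1 The corrected stroboscopic protocol

We set $\hbar=\Omega_{\rm m}=1$ and $[x,p]=i$, so a mechanical period is $2\pi$. The Hamiltonian is that of Ref. [5],

$$H(t)=a^\dagger a+\alpha(t)V_R(x),\qquad |\alpha(t)|\le A. \tag{1}$$

Here $V$ is a real polynomial of degree $k\ge1$ and $V_R(x)=\chi(x/R)V(x)$. The fixed cutoff $0\le\chi\le1$ is smooth, compactly supported and equal to one on $[-1,1]$. It makes the dynamics well defined for unstable potentials such as $x^3$, and it expresses that a real potential is polynomial only within a window.

In the interaction picture the propagator obeys

$$i\dot U=\alpha(t)V_R(x_t)U,\qquad x_t=x\cos t+p\sin t .$$

The two pictures coincide after a whole number of periods.

Let $\mathfrak L$ be the real Lie algebra generated by the operators $-iV(x_\theta)$. We call a real polynomial $f$ *admissible* if $-if(x)\in\mathfrak L$. The target of Ref. [5], $f=\gamma V$, is always admissible. Let $\Pi_N$ project on the first $N$ Fock states.

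**Theorem 1.** *Fix $V$, an admissible $f$ and any $A>0$. There is a constant $C$ with the following property. For all $N\ge1$ and $0<\varepsilon<1/10$, some train of rectangular pulses of height $\pm A$, at most one per period, lasts*

$$M\le C N^{C}\exp\!\big[C(\ln\ln\varepsilon^{-1})^2\big] \tag{2}$$

*periods and satisfies*

$$\big\|\big(U(2\pi M)-e^{-if(x)}\big)\Pi_N\big\|\le\varepsilon \tag{3}$$

*for every $R\ge C(N+\ln\varepsilon^{-1})^C$.*

Only the input is restricted in Eq. (3). Leakage to all higher levels is included, and the input may be entangled with another system. At fixed $N$, the error after $M$ periods is at most $\exp[-\exp(c\sqrt{\ln M})]$ for large $M$ and some $c>0$. It therefore falls faster than every power of $M$.

The construction works with series truncated at an order $n\sim\ln(N/\varepsilon)$ and rests on three facts.

1. An ideal kick of strength $b$ is replaced by a pulse of width $|b|/A$. The resulting error has order-$m$ terms of size $(C|b|^{3/2})^m$.
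2. An error with order-$m$ terms of size $\sigma^m$ can be undone by polynomially many ideal kicks, at various phases of the oscillation. Their strengths exceed $\sigma$ by at most a factor $e^{O(\ln^2 n)}$.
3. A sufficiently weak kick of strength $b$ therefore equals one real pulse times polynomially many kicks of strength at most $|b|^{5/4}$. After $O(\ln n)$ repetitions of this substitution, the remaining kicks can be discarded.

The number of pulses is thus $n^{O(\ln n)}$. No step needs the exact inverse of a real pulse, which the control (1) does not provide.

The short duration matters when the oscillator is heated. We use the momentum-diffusion model

$$\dot\rho=-i[H,\rho]-\Gamma[x,[x,\rho]], \tag{4}$$

where $\Gamma$ is the heating rate in phonons per unit time.

**Theorem 2.** *Let $0<\Gamma<1/10$.*

*(a) For every input on the first $N$ levels, the waveform of Theorem 1 with $\varepsilon=\Gamma$ gives*

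$$\big\|\rho(2\pi M)-e^{-if}\rho(0)e^{if}\big\|_1\le CN^C\,\Gamma\exp\!\big[C(\ln\ln\Gamma^{-1})^2\big]. \tag{5}$$

*(b) Take the vacuum as input and any waveform with $|\alpha|\le A$ that lasts at least one period. The output differs from every pure state by at least $c\Gamma$ in trace norm, where $c>0$ depends only on $V$ and $A$.*

The smallest attainable error is therefore $\Gamma^{1+o(1)}$ as $\Gamma\to0$.

### 2.2 Application to the cubic nonlinearity

Let $V=x^3$ and $f=\gamma x^3$. As a benchmark we take the protocol of Ref. [5] in a favourable form, with $M$ pulses at full amplitude centred on the stroboscopic times. Supplementary Note 1 shows that its error on the vacuum is

$$c_*M^{-2}+O(M^{-3}),\qquad c_*>0, \tag{6}$$

even if a global phase is ignored. It thus needs of order $\varepsilon^{-1/2}$ periods, against Eq. (2). Balancing Eq. (6) with a heating error of order $\Gamma M$ gives the estimate $\Gamma^{2/3}$, against Eq. (5).

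Shaping a single pulse cannot replace the recursion. Within half a period, the second-order error of the cubic gate contains a term of definite sign (Supplementary Note 2).

The cubic potential also suffices for much more than the cubic gate.

**Corollary 3.** *Let $V=x^3$.*

*(a) Every real polynomial $f$ is admissible. In particular, Theorems 1 and 2 hold for quartic and double-well gates.*

*(b) Every unitary on the first $N$ levels can be implemented with error $\varepsilon$ in $C\exp[C(\ln\ln\varepsilon^{-1})^2]$ periods, with $C$ now depending on that unitary.*

*(c) Let the input be a squeezed thermal state with $\operatorname{Var}x=v\zeta^2/2$ and $\operatorname{Var}p=v/(2\zeta^2)$, where $v=2\bar n+1$. Without heating, the same number of periods gives the Wigner function of the ideal state for $f=\gamma x^3$ with uniform error at most $2\varepsilon$. For a window $R$ polylogarithmic in $1/\varepsilon$ and each fixed $\kappa$, the nonlinear variance is*

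$$\operatorname{Var}(p+\kappa x^2)=\frac{v}{2\zeta^2}+\frac{(\kappa-3\gamma)^2v^2\zeta^4}{2}+O\big(\varepsilon^{1-o(1)}\big). \tag{7}$$

Reference [5] observed that the nonlinear variance can deviate noticeably from its ideal value even when the state overlap is excellent. Equation (7) shows that the corrected protocol brings this more sensitive quantity to its ideal value at essentially the same rate as the state.

## 3 Discussion

The finite duration of the pulses imposes no power-law cost on stroboscopic nonlinear gates. One fixed polynomial potential, switched with arbitrarily small amplitude, reaches the ideal gate in time $\varepsilon^{-o(1)}$. It needs to be polynomial only in a window of polylogarithmic size. Under heating, the protocol attains the optimal exponent of the error.

These are asymptotic statements. The constants are large and unoptimized, and we make no claim of an advantage at present experimental parameters. The waveform uses exact knowledge of the potential and of the trap frequency. Its last corrections are very short pulses, so the required bandwidth grows with the accuracy.

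We have not proved that Eq. (2) is optimal, and it falls short of a polylogarithmic bound. The square in its exponent arises because a polynomial overhead is paid at each of $O(\ln\ln\varepsilon^{-1})$ levels. Whether the corrections of different pulses can be shared, so as to remove this square, remains open.

## 4 Methods

Constants $C$ and $c$ may change from line to line. They do not depend on $n$, $N$, $\varepsilon$ or $\Gamma$.

### 4.1 Truncated series

The operators $-iV(x_\theta)$ span a finite-dimensional real space. Choose a basis $\hat Y_j=-iV(x_{\theta_j})$, $j=1,\dots,r$, with $0\le\theta_j<2\pi$.

Fix a large integer $n$. We work with real polynomials in free noncommuting symbols $Y_1,\dots,Y_r$ and discard terms of degree above $n$. Substituting $\hat Y_j$ for $Y_j$ turns an element $X$ into an operator $\hat X$ on Schwartz functions. We write $X\equiv X'$ if the parts of each degree give the same operator. This relation respects sums and products.

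For $X=\sum_w X_wY_w$, where $w$ runs over monomials of degree $|w|$, define

$$|X|_\sigma=\sum_w|X_w|\,\sigma^{-|w|}.$$

This norm is submultiplicative. If $X$ has no constant term and $\sigma\le\sigma'$, then

$$|X|_{\sigma'}\le(\sigma/\sigma')\,|X|_\sigma . \tag{8}$$

A *Lie element* is a linear combination of the $Y_j$ and their nested commutators. A *group element* is the exponential of a Lie element. Group elements are closed under products and inverses, and they include the time-ordered exponentials of Lie elements [22]. A *kick* of strength $|b|$ is the group element $e^{bY_j}$.

A Lie element of degree $m$ gives an anti-Hermitian polynomial in $x,p$ of degree at most $km$. Modulo $\equiv$, the Lie elements therefore span a space of dimension at most

$$d=n(kn+1)^2 .$$

Let $Y(t)$ be the degree-one element with $\hat Y(t)=-iV(x_t)$. It is $2\pi$-periodic and has bounded coefficients. The *series* of a waveform is the solution of $\dot g=\alpha(t)Y(t)g$ with $g(0)=1$, that is, its Dyson series through order $n$.

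### 4.2 Synthesis of an error from ideal kicks

**Lemma 1.** *For every Lie element $E$ and every $\sigma>0$,*

$$E\equiv\sum_{i=1}^{d}c_i\,g_iY_{j_i}g_i^{-1},\qquad \sum_i|c_i|\le\sigma|E|_\sigma ,$$

*where each $g_i$ is a product of fewer than $n$ kicks of strength at most $n\sigma$.*

*Proof.* By the Dynkin–Specht–Wever identity [22], the degree-$m$ part of $E$ equals

$$\frac1m\sum_{|w|=m}E_w\,[Y_{w_1},[Y_{w_2},\dots,[Y_{w_{m-1}},Y_{w_m}]\dots]].$$

We turn each commutator into conjugations. The interpolation formula of M. Riesz [23] states that every trigonometric polynomial $T$ of degree at most $n$ satisfies

$$T'(0)=\sum_{l=1}^{2n}\omega_lT(\varphi_l),\qquad \varphi_l=\frac{(2l-1)\pi}{2n},\qquad \omega_l=\frac{(-1)^{l+1}}{4n\sin^2(\varphi_l/2)},$$

with $\sum_l|\omega_l|=n$. In the truncated algebra, $e^{uY_j}Ze^{-uY_j}$ is a polynomial in $u$ of degree at most $n$. Setting $u=n\sigma\sin\varphi$ expresses $[Y_j,Z]$ as a combination of conjugates of $Z$ by kicks of strength at most $n\sigma$. The total absolute weight of this combination is $1/\sigma$.

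Apply this $m-1$ times to each nested commutator. We obtain a representation of the stated form and total weight at most $\sigma|E|_\sigma$, but with too many terms.

Carathéodory's argument reduces their number. Any $d+1$ terms obey a linear relation modulo $\equiv$. Shift the coefficients along that relation, in a direction in which $\sum|c_i|$ does not increase, until one of them vanishes. Repeat until at most $d$ terms remain. ∎

Define

$$K=8n^2,\qquad J=\lceil\log_2n\rceil,\qquad \Lambda=K^J\le e^{C\ln^2n},\qquad P=2ndJ\le Cn^5 .$$

**Lemma 2.** *Let $h$ be a group element with $|h-1|_\sigma\le1/2$. Then $h\equiv wh'$, where $w$ is a product of at most $P$ kicks of strength at most $\Lambda\sigma$, and $h'$ is a group element with $|h'-1|_{\Lambda\sigma}\le2^{-n}$.*

*Proof.* We use Newton's iteration. Suppose $|h-1|_\sigma\le\delta\le1/2$. Then $E=\ln h$ is a Lie element with $|E|_\sigma\le2\delta$. Lemma 1 gives

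$$E\equiv E'=\sum_ic_iZ_i,\qquad Z_i=g_iY_{j_i}g_i^{-1},\qquad \sum_i|c_i|\le2\delta\sigma .$$

Put

$$w_1=\prod_ie^{c_iZ_i}=\prod_ig_ie^{c_iY_{j_i}}g_i^{-1},\qquad h_1=w_1^{-1}e^{E'} .$$

Then $h\equiv w_1h_1$, and $w_1$ consists of at most $2nd$ kicks of strength at most $n\sigma$.

Since $|g_i^{\pm1}|_{K\sigma}\le e^{n^2/K}=e^{1/8}$, we have

$$\beta:=\sum_i|c_i|\,|Z_i|_{K\sigma}\le\frac{2\delta e^{1/4}}{K}\le\frac\delta3 .$$

The terms of $h_1$ that are linear in the $c_i$ cancel. Hence

$$|h_1-1|_{K\sigma}\le e^{2\beta}-1-2\beta\le4\beta^2\le\delta^2 .$$

One step thus replaces $(\sigma,\delta)$ by $(K\sigma,\delta^2)$. After $J$ steps from $\delta=1/2$, the bound is $2^{-2^J}\le2^{-n}$. ∎

### 4.3 Error of a finite pulse

Consider a pulse of height $A\operatorname{sgn}b$ and width $\tau=|b|/A$ that starts at phase $\theta_j$. Assume $\tau\le\min(1,2\pi-\theta_j)$, so that it fits into one period. Let $S$ be its series.

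**Lemma 3.** *There is a constant $C_0$ such that $e^{bY_j}\equiv Sh$, where $h$ is a group element with $|h-1|_{\sigma}\le1/2$ for all $\sigma\ge C_0|b|^{3/2}$.*

*Proof.* Put $u=At\operatorname{sgn}b$ and $q(t)=e^{-uY_j}S(t)$ for $0\le t\le\tau$. Then $q$ is the time-ordered exponential of

$$A\operatorname{sgn}b\,\sum_{l\ge0}\frac{(-u)^l}{l!}\operatorname{ad}_{Y_j}^{\,l}\big(Y(\theta_j+t)-Y_j\big). \tag{9}$$

Up to a rotation and a factor of modulus one, the $l$-th commutator gives the operator $\operatorname{ad}_{V(x)}^{\,l}\big(V(x_t)-V(x)\big)$.

In the expansion of $V(x_t)$, a term with $i$ factors of $p$ carries $\sin^it$. Each commutator with $V(x)$ lowers the order in $p$ by at least one. The operator therefore vanishes for $l>k$. For $l\le k$ its coefficients are $O(t^{\max(l,1)})$, and so $O(\tau^{(l+1)/2})$.

In each degree $l+1\le k+1$, fix a linear right inverse of the map from Lie elements to their operators. These finitely many maps do not depend on $n$. They replace (9) by an equivalent Lie element $Z(t)$ with

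$$\int_0^\tau|Z(t)|_\sigma\,dt\le C\sum_{l=0}^k\Big(\frac{|b|\sqrt\tau}{\sigma}\Big)^{l+1}.$$

This is at most $1/3$ if $\sigma\ge C_0|b|^{3/2}$ and $C_0$ is large enough.

Let $h$ be the inverse of the time-ordered exponential of $Z$. Then $|h-1|_\sigma\le e^{1/3}-1<1/2$, and $e^{bY_j}=Sq(\tau)^{-1}\equiv Sh$. ∎

### 4.4 From series to states

Assume $f\neq0$. By admissibility there is a Lie element $F$, of some fixed degree $m_0$, with $\hat F=-if(x)$. Let $\psi$ be a unit vector in the range of $\Pi_N$, possibly entangled with a reference system. Put $\psi_s=e^{-isf}\psi$ for $0\le s\le1$.

**Lemma 4.** *There is a number $B$ with $1\le B\le C(N+n)^C$ such that $\|O\psi_s\|\le B^q$ whenever $O$ is a product of $q\le(m_0+2)(n+1)$ factors of the form $x_\theta$ or $V(x_\theta)$.*

*Proof.* Conjugation by $e^{isf}$ replaces $p$ by $p-sf'(x)$. Each factor becomes a polynomial in $a,a^\dagger$ with bounded coefficients and degree at most a constant $D$. Acting on $\psi$, the product never leaves the first $N+Dq$ levels. There each ladder operator has norm at most $\sqrt{N+Dq}$. ∎

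With $\mu=1/B$, it follows that

$$\|\hat X\psi_s\|\le|X|_\mu . \tag{10}$$

This also holds for untruncated polynomials $X$ of degree at most $(m_0+2)(n+1)$.

### 4.5 Proof of Theorem 1

**Choice of scales.** Set

$$\lambda=c\mu(P\Lambda)^{-4},\qquad \lambda_l=\lambda^{(5/4)^l},\qquad L=1+\lceil\log_{5/4}n\rceil .$$

For small enough $c$, Lemma 3 applies to all kicks of strength at most $\lambda$, and

$$C_0\Lambda\lambda_l^{3/2}\le\lambda_{l+1},\qquad P\lambda_l^{1/4}\le2^{-(5/4)^l},\qquad P\lambda\le c\mu .$$

Since $P^l\lambda_l=\lambda\prod_{i<l}P\lambda_i^{1/4}$, this gives

$$P^l\lambda_l\le2^{-l}\lambda,\qquad P^L\lambda_L\le2^{-n}\lambda . \tag{11}$$

We divide the gate into $1/\eta$ equal blocks $e^{-i\eta f}$. Here $1/\eta$ is the smallest positive integer for which $|\eta F|_{\lambda/\Lambda}\le1/3$. Thus

$$1/\eta\le C(\Lambda/\lambda)^{m_0}\le(N+n)^Ce^{C\ln^2n}. \tag{12}$$

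**The recursion.** Lemma 2 gives $e^{\eta F}\equiv wh'$. The product $w$ has at most $P$ kicks of strength at most $\lambda_0$, which we call generation $0$. The *residual* $h'$ obeys $|h'-1|_{\lambda_0}\le2^{-n}$.

To each kick of generation $l<L$, apply Lemma 3 and then Lemma 2, both with $\sigma=C_0\lambda_l^{3/2}$. This gives

$$e^{bY_j}\equiv S\,w\,h',\qquad |h'-1|_{\lambda_{l+1}}\le2^{-n}.$$

The new product $w$ has at most $P$ kicks of strength at most $\lambda_{l+1}$. They belong to generation $l+1$.

At the end, $e^{\eta F}\equiv X$, where $X$ is a product of pulse series, residuals and kicks of generation $L$. Delete all factors except the pulse series. Play the corresponding pulses from right to left, one per period. This defines the waveform of a block. Let $g(t)$ be its series and $g$ the final value.

Generation $l$ has at most $P^{l+1}$ kicks. A block therefore lasts at most $2P^L$ periods. By Eq. (11), its area satisfies $\int|\alpha|\,dt\le2P\lambda\le2c\mu$. For small $c$, the product of the norms $|S|_{\mu/2}$ of all its pulses is at most $2$, and $|g(t)|_{\mu/2}\le2$ at all times.

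**The deleted factors.** At most $P^l$ residuals are created together with generation $l$. By Eqs. (8) and (11),

$$\sum_{\text{residuals}}|h'-1|_\mu\le2^{-n}\sum_l\frac{P^l\lambda_l}{\mu}\le2^{-n}.$$

For the last generation,

$$\sum_{\text{kicks}}|e^{bY_j}-1|_\mu\le\frac{2P^{L+1}\lambda_L}{\mu}\le2^{-n}.$$

Expanding the product gives $|X-g|_\mu\le2(e^{2\cdot2^{-n}}-1)\le C2^{-n}$. By Eq. (10),

$$\big\|\hat g\psi_s-\widehat{e^{\eta F}}\psi_s\big\|\le C2^{-n}. \tag{13}$$

**The true evolution.** Put $\phi(t)=\hat g(t)\psi_s$, and let $g_n$ be the part of $g(t)$ of degree $n$. Then

$$\dot\phi+i\alpha V_R(x_t)\phi=i\alpha V(x_t)\hat g_n\psi_s+i\alpha\,(V_R-V)(x_t)\,\phi . \tag{14}$$

We have $|g_n|_\mu\le2^{-n}|g(t)|_{\mu/2}$. By Lemma 4, the first term on the right has norm at most $2|\alpha|B2^{-n}$.

For the second term use $|V_R-V|\le|x/R|^n|V|$. Its norm is at most $2|\alpha|B(B/R)^n$, which obeys the same bound when $R\ge2B$.

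The area of the block is at most $2c/B$, so the right side of Eq. (14) has integrated norm at most $C2^{-n}$. Duhamel's formula for the unitary block propagator $U_{\rm b}$ then gives

$$\|U_{\rm b}\psi_s-\hat g\psi_s\|\le C2^{-n}. \tag{15}$$

**The target.** The Taylor polynomial of $e^{-i\eta f}\psi_s$ of order $n$ has a remainder of norm at most $\|(\eta f)^{n+1}\psi_s\|\le3^{-n-1}$. This polynomial differs from $\widehat{e^{\eta F}}\psi_s$ only by terms of degree above $n$ in the $Y_j$. By Eq. (10), their total norm is at most $2^{-n}\exp|\eta F|_{\mu/2}\le2\cdot2^{-n}$.

Together with Eqs. (13) and (15), this proves

$$\|U_{\rm b}\psi_s-\psi_{s+\eta}\|\le C2^{-n}.$$

**Total cost.** Repeat the block $1/\eta$ times. By unitarity the errors add, to at most $C2^{-n}/\eta$. By Eq. (12), this is at most $\varepsilon$ for $n=\lceil C_1\ln(N/\varepsilon)\rceil$ with a large constant $C_1$. The duration is

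$$M\le2P^L/\eta\le(N+n)^Ce^{C\ln^2n}.$$

Now $\ln n\le\ln(C\ln\varepsilon^{-1})+\ln(1+\ln N)$, and $e^{C\ln^2(1+\ln N)}=O(N)$. This gives Eq. (2). The condition $R\ge2B$ gives the stated window. ∎

### 4.6 Proof of Theorem 2

The evolution (4) contracts the trace norm. It also preserves operators with Schwartz kernels, because $V_R$ is smooth and compactly supported. We work in the interaction picture.

(a) By convexity it suffices to treat pure inputs. Within a block, use $|\phi\rangle\langle\phi|$ as an approximate solution. Lemma 4 gives

$$\big\|[x_t,[x_t,|\phi\rangle\langle\phi|]]\big\|_1\le2\|x_t^2\phi\|\,\|\phi\|+2\|x_t\phi\|^2\le16B^2 .$$

The Hamiltonian part of the defect is bounded through Eq. (14). Duhamel's formula, summed over the blocks, bounds the total error by $C\varepsilon+32\pi\Gamma B^2M$. Setting $\varepsilon=\Gamma$ yields Eq. (5).

(b) Applied to the vacuum $\rho_0$, the generator has trace norm at most $2A\|V(x)|0\rangle\|+C$. Hence $\|\rho(t)-\rho_0\|_1\le Ct$ for every waveform.

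The matrix element $\langle1|[x_t,\rho]|0\rangle$ has modulus $1/\sqrt2$ at $\rho=\rho_0$ and is Lipschitz in $\rho$ in trace norm. Its modulus therefore exceeds $1/2$ up to some fixed time $t_0\le2\pi$. The purity obeys

$$\frac{d}{dt}\operatorname{Tr}\rho^2=-2\Gamma\,\|[x_t,\rho]\|_2^2\le0 .$$

Thus $\operatorname{Tr}\rho^2\le1-\Gamma t_0/2$ for all $t\ge t_0$. For any pure state $\varrho$,

$$1-\operatorname{Tr}\rho^2=\operatorname{Tr}[(\varrho-\rho)(\varrho+\rho)]\le2\|\varrho-\rho\|_1 .$$

The claim follows with $c=t_0/4$. ∎

### 4.7 Proof of Corollary 3

(a) For brevity, we say that a Hermitian operator $G$ is in $\mathfrak L$ if $-iG\in\mathfrak L$. The algebra is invariant under rotations, and the powers $x_\theta^j$ span the Weyl-ordered forms of degree $j$. In particular, $xpx$ is in $\mathfrak L$.

The identity $[x^j,xpx]=ijx^{j+1}$ gives every $x^j$ with $j\ge3$, and so every Weyl-ordered form of these degrees. Next,

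$$[x^4,p^3]=i\big(12(x^3p^2)_{\rm Weyl}-6x\big)$$

gives $x$, and a rotation gives $p$. Finally, $[x^3,p]=3ix^2$ and $[x,p]=i$. So $\mathfrak L$ contains every Hermitian polynomial.

(b) Write the unitary as $e^{-iG_0}$, with $G_0$ a Hermitian $N\times N$ matrix. As in Ref. [17], $G_0$ is the restriction of a polynomial Hamiltonian. Explicitly, let $\pi_0$ be a real polynomial with $\pi_0(0)=1$ and $\pi_0(1)=\dots=\pi_0(N-1)=0$. Then

$$G=\sum_{j,l<N}\frac{(G_0)_{jl}}{\sqrt{j!\,l!}}\,a^{\dagger j}\,\pi_0(a^\dagger a)\,a^l$$

is Hermitian and acts as $G_0$ on the first $N$ levels.

Take $\hat F=-iG$ and $\psi_s=e^{-isG_0}\psi$. The proof of Theorem 1 used the target only through Lemma 4 and the Taylor remainder. Both remain valid, since $\psi_s$ stays in the first $N$ levels and $G^l\psi_s=G_0^l\psi_s$.

(c) A Gaussian state has exponentially decaying Fock populations. For a purification $\Psi$, we can thus choose $N=O(\ln\varepsilon^{-1})$ with $\|(1-\Pi_N)\Psi\|\le\varepsilon$. The true and ideal output vectors then differ by at most $3\varepsilon$. The Wigner function is the expectation of a displaced parity divided by $\pi$, so its error is at most $6\varepsilon/\pi<2\varepsilon$.

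For the variance, take the smallest $R$ allowed by Theorem 1 and put

$$\nu_q(t)=\sum_{i+j\le q}\|x^ip^jU(t)\Psi\| .$$

The commutator of a monomial of degree $q\le4$ with $V_R(x_t)$ is a sum of monomials of lower degree, multiplied on the left by functions bounded by $CR^3$. Hence

$$\nu_q(t)\le\nu_q(0)+CAR^3\int_0^t\nu_{q-1}\,dt' ,$$

and $\nu_4(2\pi M)\le C(1+R^3M)^4=\varepsilon^{-o(1)}$.

By the Cauchy–Schwarz inequality, the first two moments of $p+\kappa x^2$ differ from their ideal values by at most $\varepsilon^{1-o(1)}$. The ideal gate maps $p$ to $p-3\gamma x^2$, and the Gaussian moments give Eq. (7). ∎

## Supplementary Information

### Supplementary Note 1: Error of the uncorrected train

Let $V=x^3$ and $\gamma>0$. Apply $M$ pulses of height $A$ and width $\tau=\gamma/(AM)$, centred at multiples of $2\pi$. Take $R\ge M$.

Let $u(t)$ be the accumulated pulse area. In the frame of $e^{-iux^3}$, the generator without the cutoff is

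$$\mathcal G(t)=\alpha(t)\big[(x\cos t+(p-3ux^2)\sin t)^3-x^3\big].$$

Within a pulse, measure $t$ from its centre and write $u=s+At$ and $p_s=p-3sx^2$. Then

$$\mathcal G=A\big[t\,(x^2p_s+xp_sx+p_sx^2)+t^2G_s+O(t^3)\big],$$

$$G_s=xp_s^2+p_sxp_s+p_s^2x-9Ax^4-\tfrac32x^3 .$$

The remainder is a polynomial of fixed degree with coefficients $O(t^3)$. One pulse contributes $A\tau^3G_s/12+O(\tau^4)$ to $\int\mathcal G\,dt$, and the values of $s$ are spaced by $A\tau$.

Use $e^{-iux^3}\big(1-i\int^t\mathcal G\big)|0\rangle$ as an approximate solution. The coefficients of $\int^t\mathcal G$ are $O(M^{-2})$ at all times, and the absolute coefficients of $\mathcal G$ integrate to $O(M^{-1})$. The integrated defect is therefore $O(M^{-3})$. The cutoff adds $O(R^{-3})$. By Duhamel's formula,

$$U|0\rangle=e^{-i\gamma x^3}\Big[1-\frac{i\tau^2}{12}\int_0^\gamma G_s\,ds\Big]|0\rangle+O(M^{-3}).$$

In position space, $\int_0^\gamma G_s\,ds\,|0\rangle$ is the vacuum wave function times a polynomial with leading term $9\gamma^3x^5$. It is not proportional to $|0\rangle$, so the correction is not a phase. This proves Eq. (6). Using two pulses per period, as Ref. [5] also proposes, changes only the constant.

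### Supplementary Note 2: Half a period is not enough

The following sign argument is an instance of the quadratic obstructions known in control theory [24].

Let $\alpha$ be bounded and supported in an interval of length at most $\pi$. Suppose it gives the cubic gate at first order, so that $\int\alpha(t)x_t^3\,dt=\gamma x^3$ with $\gamma\ne0$. We show that its second Magnus term cannot vanish.

Put $z(t)=\alpha(t)\sin^2t$. The coefficients of $xp^2$ and $p^3$ in the first-order condition give

$$\int z\cos t\,dt=\int z\sin t\,dt=0 .$$

The function $y(t)=\int_{-\infty}^t\sin(t-t')z(t')\,dt'$ solves $y''+y=z$. By these two conditions, $y$ and $y'$ vanish at both ends of the interval.

The leading part of $[x_t^3,x_{t'}^3]$ is $-9i\sin(t-t')\,x_t^2x_{t'}^2$. The coefficient of $p^4$ in the second Magnus term is therefore a nonzero multiple of

$$\iint_{t'<t}z(t)z(t')\sin(t-t')\,dt'\,dt=\int zy\,dt=-\int\big(y'^2-y^2\big)\,dt .$$

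By Wirtinger's inequality, the last integral is positive unless $y$ vanishes or is a sine arch of length $\pi$. A nonzero arch is excluded because $y'$ vanishes at the ends. If $y=0$, then $\alpha=0$ almost everywhere, which contradicts $\gamma\ne0$. Cancelling the error beyond first order in the drive therefore requires more than half a period.
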